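\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Prob}{\mathbb P}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\begin{center}
{\Large\bf Negative association of random forests at large activity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the random forest measure on every finite graph, with arbitrary
positive edge weights, is negatively associated once the activity is large
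enough. For two edges on a common cycle, we determine the exact order of their
covariance and express its leading coefficient as a positive sum over chains
of edges linked by nonzero transfer currents. By duality, the connected
spanning subgraphs of every connected planar graph are negatively associated
at small activity. The thresholds depend on the graph.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and may have loops and parallel edges.
Let $F$ be a random set of edges of a graph $G=(V,E)$, and let $I_g$ be the
indicator of $g\in F$. We say that $F$ is \emph{negatively associated} if
\[
 \Prob(A\cap B)\leq\Prob(A)\Prob(B)
\]
whenever $A$ and $B$ are increasing events determined by disjoint sets of
edges. In particular, $\Cov(I_e,I_f)\leq0$ for distinct edges $e,f$.
Feder and Mihail \cite{FM} proved that random spanning trees are negatively
associated; for weighted trees, see \cite[Chapter~4]{LP}. It has long been
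asked whether this survives when arbitrary forests are allowed.

Fix positive weights $w=(w_g)_{g\in E}$, and put
$w^F\coloneqq\prod_{g\in F}w_g$. The \emph{forest measure} with
\emph{activity} $\beta>0$, also called the arboreal gas, gives each acyclic
set $F\subseteq E$ probability proportional to $\beta^{|F|}w^F$. For
connected $G$, the \emph{connected-subgraph measure} is defined by the same
formula on the sets $F$ for which $(V,F)$ is connected. The uniform measures
correspond to unit weights and $\beta=1$.

\begin{conjecture}
For every graph, all positive weights and every $\beta>0$, the forest measure
has the following properties:
\begin{itemize}
\item[\rm(i)] $\Cov(I_e,I_f)\leq0$ for all distinct edges $e,f$;
\item[\rm(ii)] it is negatively associated.
\end{itemize}
\end{conjecture}

The uniform case of (i) goes back to Kahn \cite{Kahn} and Winkler; see
\cite[Section~3.1]{Pemantle} and \cite[Conjecture~1.1]{GW}. The stronger
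assertion (ii) is a limiting case of \cite[Conjecture~11]{KN}; see also
\cite{BH}. Grimmett and Winkler \cite{GW} conjectured the analogue of (i) for
uniform connected subgraphs.

We prove both parts on every graph for all sufficiently large $\beta$.
This does not follow by continuity from the spanning-tree limit
$\beta\to\infty$, because many of the inequalities are equalities in that
limit. The order at which they become strict is governed by electrical
currents.

Let $G$ be connected and loopless, and let $w_{xy}$ be the total weight of the
edges joining $x$ and $y$. Its Laplacian is
$(L\phi)(x)=\sum_yw_{xy}(\phi(x)-\phi(y))$. A \emph{potential} for a pair
$h=uv$ of distinct vertices is a solution of $L\chi=\delta_u-\delta_v$; it is
unique up to an additive constant. Put
\[
 Y(xy,h)\coloneqq\chi(x)-\chi(y).
\]
Then $Y$ is symmetric, and the orientation of a pair affects only its sign.
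For edges $e,f$, let $d(e,f)$ be the least $d$ for which there are edges
$e=g_0,g_1,\ldots,g_d=f$ with $Y(g_{i-1},g_i)\neq0$ for $1\leq i\leq d$.
Our first theorem gives the leading term of the covariance of two edges.

\begin{theorem}\label{thm:pair}
Let $e,f$ be distinct edges on a common cycle of a connected loopless graph
with positive weights. Then $d=d(e,f)$ is finite. Fix an end $o$ of $e$.
For each edge $h$, let $\chi_h$ be the potential for $h$ with $\chi_h(o)=0$,
and define an $E\times E$ matrix by
\[
 K(h,g)\coloneqq
 w_g\bigl(\chi_h(x)^2+\chi_h(x)\chi_h(y)+\chi_h(y)^2\bigr)\qquad(g=xy).
\]
Under the forest measure, as $\beta\to\infty$,
\[
 \Cov(I_e,I_f)=-\kappa\beta^{1-d}+O(\beta^{-d}),\qquad
 \kappa\coloneqq w_ew_f\sum_{h\in E}K^{d-1}(f,h)\,Y(h,e)^2>0.
\]
\end{theorem}

The forest measure is a product over the blocks of $G$. Hence, two edges on
no common cycle are independent for every $\beta$, and
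Theorem~\ref{thm:pair} accounts for all other pairs. Our second theorem
extends the inequality from edges to arbitrary increasing events.

\begin{theorem}\label{thm:na}
For every graph $G$ and all positive weights $w$, there is $\beta_0$ such
that the forest measure is negatively associated for every
$\beta\geq\beta_0$. For unit weights, one may take $\beta_0=4^{|E|}$.
\end{theorem}

The third theorem is the planar dual of the second.

\begin{theorem}\label{thm:connected}
For every connected planar graph $G$ and all positive weights $w$, there is
$\beta_1>0$ such that the connected-subgraph measure is negatively associated
for every $\beta\leq\beta_1$. For unit weights, one may take
$\beta_1=4^{-|E|}$.
\end{theorem}

These theorems do not settle the conjecture at $\beta=1$ for a general graph.
A threshold independent of the graph would do so. Indeed, if every edge is
replaced by a path of length $k$ with unit weights and activity $\beta$, then
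the fully occupied paths form a random forest of the original graph with
activity $\beta'$, where $1+1/\beta'=(1+1/\beta)^k$.

The closest earlier results also concern large activity. Huang \cite{Huang}
proved (i) in this regime for adjacent edges. \c{C}i\c{c}eksiz and
Ravichandran \cite[Theorem~1.5 and Corollary~1.7]{CR} examined the first two
coefficients in the expansion of the covariance. They showed that the second
is given by a sum of squares when the first vanishes, and deduced (i) at large
activity unless both vanish. In our notation, this covers $d(e,f)\leq2$.
They also showed that arbitrarily many coefficients can vanish on chains of
copies of $K_4$. Theorem~\ref{thm:pair} resolves all the remaining cases.
Their arguments for the forest measure do not treat general increasing events.

For the uniform forest measure, (i) is known for small graphs \cite{GW} and
series-parallel graphs \cite{SW,Wagner}. It was proved for large complete
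graphs by Stark \cite{Stark}, for all complete graphs by Gupta \cite{Gupta},
and for complete bipartite graphs by Cao and Fu \cite{CF}. On general graphs,
Br\"and\'en and Huh \cite{BrH} bounded the probability of containing two edges
by twice the product of the marginals.

For connected subgraphs, negative edge correlation is known on complete graphs
\cite{TZ1,CR}, on complete bipartite graphs \cite{CF}, and on certain regular
graphs of high degree \cite{TZ2}. Tang and Zhang \cite{TZ3} proved the uniform
inequality on all connected graphs with an additional factor $10/9$.

The paper is organized as follows. In Section~\ref{sec:reduction}, an
edge-deletion bijection gives an exact identity for the forest polynomial.
It expresses a covariance through covariances near the support of a potential,
with a gain of $1/\beta$. Section~\ref{sec:pair} evaluates one step of this
recursion as a nonnegative kernel and iterates it along nested subgraphs,
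proving Theorem~\ref{thm:pair}. In Section~\ref{sec:na}, we adapt the
induction of Feder and Mihail, which relies on the number of edges being
constant, to prove Theorem~\ref{thm:na}. Section~\ref{sec:connected} contains
the duality argument and consequences for the uniform measures.

\section{Reduction to the support of a potential}\label{sec:reduction}
In this section and the next, $G$ is connected and loopless. Put
$\lambda\coloneqq1/\beta$, let $\omega(F)$ be the number of components of
$(V,F)$, and define
\[
 Z\coloneqq\sum_{F\text{ forest}}\lambda^{\omega(F)-1}w^F,\qquad
 \tau\coloneqq Z\big|_{\lambda=0}.
\]
The polynomial $Z$ depends on the weights only through the totals $w_{xy}$.
We regard it as a multi-affine polynomial in the variables $w_{xy}$ for
\emph{all} pairs of distinct vertices. A \emph{network} is a nonnegative
vector $(w_{xy})$ whose support is a connected graph on $V$. Potentials and
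$Y$ are defined in every network.

Write $\partial_{xy}$ for differentiation in $w_{xy}$, and put
$\partial_{xx}\coloneqq0$ and
$\partial_{xyz}\coloneqq\partial_{xy}\partial_{xz}$. An edge is identified with
its pair of ends when used as a subscript. The quantities
$\lambda\partial_{xy}Z$ and $\lambda^2\partial_{xyz}Z$ are the total
contributions to $Z$ of the forests in which the listed vertices lie in
pairwise distinct components. In particular, $\partial_{xyz}Z$ is symmetric in
$x,y,z$.

For pairs $p,q$, define
\[
 X_{p,q}\coloneqq-\partial_p\partial_q\log Z
 =\sum_{j\geq0}\lambda^jX^{(j)}_{p,q}.
\]
Each $X^{(j)}_{p,q}$ is a rational function of the weights whose denominator
is a power of $\tau$. For distinct edges $e,f$,
\begin{equation}\label{eq:cov}
 \Cov(I_e,I_f)=-w_ew_fX_{e,f}.
\end{equation}
The matrix-tree theorem and differentiation of the inverse Laplacian give the
classical formulas
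\begin{equation}\label{eq:kirchhoff}
 \partial_p\log\tau=Y(p,p),\qquad
 \partial_hY(p,q)=-Y(p,h)Y(h,q),\qquad
 X^{(0)}_{p,q}=Y(p,q)^2;
\end{equation}
see \cite{BP} and \cite[Chapter~4]{LP}.

The next identity extends the first of these formulas to all $\lambda$.
Related ideas appear in the enumeration of two-component forests by Green
functions \cite{KW,RSW}, in the Ward identities of \cite{BCHS}, and in the
deletion bijections of \cite{CF}.

\begin{proposition}\label{prop:identity}
Let $\phi$ be a potential for $ab$ in a network $w$. Then, at $w$,
\[
 \partial_{ab}Z=\bigl(\phi(a)-\phi(b)\bigr)Z+\lambda\Theta Z,
\]
where
\[
 \Theta\coloneqq\sum_{x\in V}\phi(x)\Bigl(\partial_{xa}-\partial_{xb}
 -\frac12\sum_{y\in V}w_{xy}(\partial_{xya}-\partial_{xyb})\Bigr).
\]
\end{proposition}

\begin{proof}
Fix $x\neq z$. From a forest in which $x$ and $z$ are connected, delete the
first edge $xy$ of the path from $x$ to $z$. The resulting forest has one more
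component; it connects $y$ to $z$ and separates $x$ from $z$. Conversely,
adding $xy$ to any such forest reverses this operation. Let $\mathbf1_{x|y}$
and $\mathbf1_{x|y|z}$ indicate that the listed vertices lie in pairwise
distinct components. Checking the five partitions of $\{x,y,z\}$ shows that
\[
 2\cdot\mathbf1_{\{y,z\text{ connected and }x,z\text{ separated}\}}
 =\mathbf1_{x|y}+\mathbf1_{x|z}-\mathbf1_{y|z}-\mathbf1_{x|y|z},
\]
and this also holds for $y=z$. The forests connecting $x$ to $z$ contribute
$Z-\lambda\partial_{xz}Z$ to $Z$. Hence,
\begin{equation}\label{eq:deletion}
 \sum_yw_{xy}\bigl(\partial_{xy}+\partial_{xz}-\partial_{yz}
 -\lambda\partial_{xyz}\bigr)Z
 =2\cdot\mathbf1_{\{x\neq z\}}Z-2\lambda\partial_{xz}Z.
\end{equation}
For $x=z$, both sides are zero.

Subtract \eqref{eq:deletion} with $z=b$ from \eqref{eq:deletion} with $z=a$,
multiply by $\phi(x)$, and sum over $x$. Put
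$\xi(x)\coloneqq(\partial_{xa}-\partial_{xb})Z$. The first-derivative terms on
the left give
\[
 \sum_x\phi(x)(L\xi)(x)=\sum_x(L\phi)(x)\xi(x)=\xi(a)-\xi(b)=-2\partial_{ab}Z.
\]
The right side is $-2(\phi(a)-\phi(b))Z-2\lambda\sum_x\phi(x)\xi(x)$.
Rearranging proves the proposition.
\end{proof}

The additive constant in $\phi$ is free. We shall choose it so that $\phi$
vanishes on a large set.

\begin{corollary}\label{cor:local}
Let $\phi$ be a potential for $ab$ in a network $w$. Let $U\subseteq V$ contain
$a$, $b$, every vertex at which $\phi\neq0$, and all neighbours of such
vertices. There are coefficients $\alpha_p(\lambda)$, analytic at $0$, and
constants $\alpha_{pq}$, indexed by pairs $p,q$ in $U$, such that
\begin{equation}\label{eq:local}
 X_{ab,h}=\lambda\Bigl(\sum_p\alpha_p(\lambda)X_{p,h}
 +\sum_{p,q}\alpha_{pq}\,\partial_qX_{p,h}\Bigr)
\end{equation}
at $w$, for every pair $h$ at both of whose ends $\phi$ vanishes. Moreover,
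for such $h$,
\begin{equation}\label{eq:first}
 X^{(1)}_{ab,h}=-\partial_h(\Theta\tau/\tau),
\end{equation}
where the coefficients of $\Theta$ are held fixed.
\end{corollary}

\begin{proof}
Increasing $w_h$ changes neither $L\phi$ nor the coefficients of $\Theta$.
Therefore, we may divide the identity of Proposition~\ref{prop:identity} by $Z$
and differentiate in $w_h$, obtaining
\[
 X_{ab,h}=-\lambda\,\partial_h(\Theta Z/Z).
\]
This gives \eqref{eq:first}. The operator $\Theta$ is a linear combination of
operators $\partial_p$ and $\partial_p\partial_q$ with $p,q$ in $U$, and
\[
 -\partial_h\frac{\partial_pZ}{Z}=X_{p,h},\qquad
 -\partial_h\frac{\partial_p\partial_qZ}{Z}
 =\partial_qX_{p,h}+\frac{\partial_qZ}{Z}X_{p,h}+\frac{\partial_pZ}{Z}X_{q,h}.
\]
Thus, \eqref{eq:local} holds with coefficients that do not depend on $h$.
\end{proof}

\section{Negative edge correlation}\label{sec:pair}
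We first evaluate \eqref{eq:first}. We then construct nested subgraphs, each
of which contains the supports of the potentials generated in the next one.

\subsection{The first-order coefficient}
In the situation of the following lemma, \c{C}i\c{c}eksiz and Ravichandran
\cite[Theorem~1.5]{CR} obtained, for unit weights, the expression
$\sum_{xy\in E}(\phi(x)\chi(y)-\phi(y)\chi(x))^2$. We need a different form,
in which $\phi$ enters only through the quantities $Y(ab,xy)^2$, so that the
formula can be iterated.

\begin{lemma}\label{lem:first}
In a network $w$, let $\phi$ be a potential for $ab$ that vanishes at both ends
of $h$, and let $\chi$ be a potential for $h$ that vanishes at $a$ and $b$.
Then
\[
 X^{(1)}_{ab,h}=\sum_{\{x,y\}}w_{xy}
 \bigl(\chi(x)^2+\chi(x)\chi(y)+\chi(y)^2\bigr)Y(ab,xy)^2.
\]
\end{lemma}

\begin{proof}
Write $u_x$ for $u(x)$. On a pair $xy$, put $\nabla u\coloneqq u_x-u_y$ and
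$\bar u\coloneqq(u_x+u_y)/2$, so that
$\nabla(uv)=\bar u\nabla v+\bar v\nabla u$. For an expression $s$ symmetric in
$x,y$, put $[s]\coloneqq\sum_{\{x,y\}}w_{xy}s$.

Let $R_{xy}\coloneqq Y(xy,xy)$ and
$\Gamma^z_{xy}\coloneqq Y(xz,yz)=(R_{xz}+R_{yz}-R_{xy})/2$, where $Y$ is zero
on a degenerate pair. By \eqref{eq:kirchhoff},
\[
 \frac{\partial_{xz}\tau}{\tau}=\Gamma^z_{xx},\qquad
 \frac{\partial_{xyz}\tau}{\tau}
 =\Gamma^z_{xx}\Gamma^z_{yy}-(\Gamma^z_{xy})^2,\qquad
 \partial_h\Gamma^z_{xy}=-\chi_x\chi_y\quad(z\in\{a,b\}).
\]
Put $c\coloneqq\phi_a+\phi_b$ and $\rho_x\coloneqq R_{xa}-R_{xb}$. Since
$\Gamma^b_{xa}=\phi_x-\phi_b$ and $R_{ab}=\phi_a-\phi_b$, we have
$\rho_x=c-2\phi_x$. Also, $\Gamma^a_{xy}-\Gamma^b_{xy}=(\rho_x+\rho_y)/2$.
It follows that $\partial_h\bigl((\partial_{xa}-\partial_{xb})\tau/\tau\bigr)=0$
and
\begin{align*}
 \partial_h\frac{(\partial_{xya}-\partial_{xyb})\tau}{\tau}
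 &=-\chi_x^2\rho_y-\chi_y^2\rho_x+\chi_x\chi_y(\rho_x+\rho_y)\\
 &=-\nabla\chi\,(\chi_x\rho_y-\chi_y\rho_x)
 =-\nabla\chi\,\bigl(c\nabla\chi-2\bar\phi\nabla\chi+2\bar\chi\nabla\phi\bigr).
\end{align*}
Substitution in \eqref{eq:first} gives
\begin{equation}\label{eq:three}
 X^{(1)}_{ab,h}=-c\,[\bar\phi(\nabla\chi)^2]+2[\bar\phi^2(\nabla\chi)^2]-2J,
 \qquad J\coloneqq[\bar\phi\bar\chi\nabla\phi\nabla\chi].
\end{equation}

By summation by parts, $[\nabla u\nabla\phi]=0$ if $u$ vanishes at $a,b$, and
$[\nabla u\nabla\chi]=0$ if $u$ vanishes at both ends of $h$. Taking
$u=\chi^2$ in the first identity and $u=\phi\chi$ in the second yields
\[
 [\bar\chi\nabla\chi\nabla\phi]=0,\qquad
 [\bar\phi(\nabla\chi)^2]+[\bar\chi\nabla\phi\nabla\chi]=0.
\]
Thus, the first term in \eqref{eq:three} vanishes. Now take $u=\chi^2\phi$ in
the first identity and $u=\phi^2\chi$ in the second. With
$Q\coloneqq[(\nabla\phi)^2(\nabla\chi)^2]$, we obtain
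\[
 [\bar\chi^2(\nabla\phi)^2]+\tfrac14Q+2J=0,\qquad
 [\bar\phi^2(\nabla\chi)^2]+\tfrac14Q+2J=0.
\]
Consequently,
\[
 X^{(1)}_{ab,h}=3[\bar\chi^2(\nabla\phi)^2]+\tfrac14Q
 =\bigl[(\chi_x^2+\chi_x\chi_y+\chi_y^2)(\nabla\phi)^2\bigr].\qedhere
\]
\end{proof}

\subsection{Nested subgraphs}
We begin with two standard facts about currents.

\begin{lemma}\label{lem:currents}
For each edge $h$, the edges $g$ with $Y(g,h)\neq0$ form a connected subgraph
containing $h$. If $e$ and $f$ lie on a common cycle, then $d(e,f)<\infty$.
\end{lemma}

\begin{proof}
Direct each edge with $Y(g,h)\neq0$ towards its end of lower potential. There
is no directed cycle, so conservation of current places each such edge on a
directed path between the ends of $h$. Since $Y(h,h)>0$, the first assertion
follows.

Orient the edges arbitrarily. The kernel of the matrix $(Y(g,h))_{g,h\in E}$
is the space of circulations. Let $D$ be the set of edges at finite distance
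from $f$. The matrix is block diagonal with respect to $D$ and $E\setminus D$,
so the restriction of a circulation to $D$ is a circulation. Apply this to the
unit circulation around a cycle containing $f$. Its restriction to $D$ is
nonzero, and hence is supported on the whole cycle.
\end{proof}

Fix $G,w,e,f$ as in Theorem~\ref{thm:pair}, and put $d\coloneqq d(e,f)$.
For $0\leq j<d$, let $D_j$ be the set of edges $g$ with $d(f,g)\leq j$, and let
$H_j$ be the component of $(V,E\setminus D_j)$ containing $e$. Put
\[
 U_j\coloneqq V(H_j),\qquad N_j\coloneqq E\setminus E(H_j).
\]
Then $U_0\supseteq U_1\supseteq\cdots$ and $f\in N_j$. By
Lemma~\ref{lem:currents} and induction, the edges of $D_j$ form a connected
subgraph. Let $\mathcal W_j$ be the set of networks obtained from $w$ by adding
nonnegative amounts to the weights of pairs in $U_j$. The functions $\chi_h$
and the matrix $K$ always refer to the original weights $w$.

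\begin{lemma}\label{lem:nested}
Let $0\leq j\leq d-2$ and $w'\in\mathcal W_{j+1}$.
\begin{itemize}
\item[\rm(i)] For distinct $a,b\in U_{j+1}$, there is a potential $\phi$ for
$ab$ in $w'$ that vanishes at both ends of every edge of $N_j$. Every vertex at
which $\phi\neq0$ lies in $U_j$, as do all its neighbours in $w'$.
\item[\rm(ii)] For $h\in N_j$, the function $\chi_h$ vanishes on $U_{j+1}$ and
is also a potential for $h$ in $w'$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $h\in D_j$. No edge of $H_{j+1}$ belongs to $D_{j+1}$, so $\chi_h$
takes equal values at the ends of each edge of $H_{j+1}$. Thus, $\chi_h$ is
constant on $U_{j+1}$ and remains a potential for $h$ in $w'$. By the symmetry
of $Y$ in $w'$, a potential $\phi$ for $ab$ takes equal values at the ends of
$h$. Since $D_j$ is connected, we may normalize $\phi$ to vanish on the set
$V(D_j)$ of ends of its edges.

Let $H\neq H_j$ be another component of $(V,E\setminus D_j)$. It meets $V(D_j)$
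because $G$ is connected. At every vertex of $H$ outside $V(D_j)$, the function
$\phi$ is harmonic, and all neighbours in $w'$ lie in $H$. The maximum
principle gives $\phi=0$ on $H$. Hence, $\phi$ is supported in
$U_j\setminus V(D_j)$, which proves (i).

Now let $h\in N_j$. Applying (i) with $w'=w$ and using symmetry again shows
that $\chi_h(a)=\chi_h(b)$ for all $a,b\in U_{j+1}$. Since $o\in U_{j+1}$, the
common value is zero. This proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pair}}
Put $c_j(h)\coloneqq K^j(f,h)$. For $0\leq j<d$, the function $c_j$ is
supported on $N_j$. This is clear for $j=0$, and Lemma~\ref{lem:nested}(ii)
gives $K(h,g)=0$ whenever $h\in N_j$ and $g\in E(H_{j+1})$.

We prove by induction on $j<d$ that, for every pair $p$ in $U_j$,
\begin{equation}\label{eq:induction}
 X^{(i)}_{p,f}=0\quad(i<j),\qquad
 X^{(j)}_{p,f}=\sum_{h\in N_j}c_j(h)X^{(0)}_{p,h}
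 \qquad\text{on }\mathcal W_j.
\end{equation}
The case $j=0$ is trivial. Suppose that \eqref{eq:induction} holds for some
$j\leq d-2$. These identities hold throughout $\mathcal W_j$, so they may be
differentiated in the weight of any pair in $U_j$.

Fix $w'\in\mathcal W_{j+1}\subseteq\mathcal W_j$ and distinct
$a,b\in U_{j+1}$. By Lemma~\ref{lem:nested}(i), Corollary~\ref{cor:local}
applies at $w'$ with $U=U_j$ and with every $h\in N_j$. Taking $h=f$ in
\eqref{eq:local} and using \eqref{eq:induction}, we find that
$X^{(i)}_{ab,f}=0$ for $i\leq j$, and that
\[
 X^{(j+1)}_{ab,f}
 =\sum_{h\in N_j}c_j(h)\Bigl(\sum_p\alpha_p(0)X^{(0)}_{p,h}
 +\sum_{p,q}\alpha_{pq}\,\partial_qX^{(0)}_{p,h}\Bigr)
 =\sum_{h\in N_j}c_j(h)X^{(1)}_{ab,h}.
\]
The second equality is \eqref{eq:local} for the edge $h$. By
Lemma~\ref{lem:nested}(ii), we can apply Lemma~\ref{lem:first} in $w'$ with
$\chi=\chi_h$. The added weights contribute nothing, because $\chi_h$ vanishes
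on $U_{j+1}$. Therefore,
\[
 X^{(1)}_{ab,h}=\sum_{g\in E}K(h,g)X^{(0)}_{ab,g}\qquad\text{at }w'.
\]
Since $\sum_hc_j(h)K(h,g)=c_{j+1}(g)$, this completes the induction.

Take $j=d-1$ and $p=e$ in \eqref{eq:induction}, and evaluate at $w$. Together
with \eqref{eq:cov} and \eqref{eq:kirchhoff}, this gives the stated expansion.
It remains to check that $\kappa>0$. The form $s^2+st+t^2$ is positive
definite, so $K$ is nonnegative and $K(h,g)>0$ whenever $Y(g,h)\neq0$.
A shortest chain $f=g_0,\ldots,g_d=e$ therefore contributes the positive term
\[
 w_ew_f\,K(g_0,g_1)\cdots K(g_{d-2},g_{d-1})\,Y(g_{d-1},e)^2
\]
to $\kappa$. \qed

\section{Negative association}\label{sec:na}
The argument of Feder and Mihail \cite{FM} conditions on an edge that is
nonnegatively correlated with a given increasing event. For spanning trees,
such an edge exists because the number of edges is constant. This reason is
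lost for forests. We show that, at large activity, the only difficult events
are those uncorrelated with every edge in the spanning-tree limit. We handle
them by varying the weights.

\subsection{Orders of vanishing}
Let $G$ now be arbitrary. Its maximal forests, called \emph{bases}, have a
common size $r$. Write the forest measure as
\[
 \Prob(F)=\lambda^{r-|F|}w^F/Z,\qquad
 Z\coloneqq\sum_F\lambda^{r-|F|}w^F,\qquad\tau\coloneqq Z\big|_{\lambda=0}.
\]
We identify events with their indicators, and $\partial_e$ now denotes
differentiation in the individual weight $w_e$. Thus,
$\Cov(B,I_e)=w_e\partial_e\Prob(B)$ for every event $B$. A superscript $(0)$
denotes evaluation at $\lambda=0$, where the measure is supported on bases.

Probabilities are analytic at $\lambda=0$, and their Taylor coefficients are
rational functions of $w$ whose denominators are powers of $\tau$. We write
$\ord$ for the order of vanishing at $\lambda=0$, with $\ord0=\infty$.
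\emph{An inequality between functions of $\lambda$ is understood to hold for
all sufficiently small $\lambda>0$, with the weights fixed.}

If $e$ is not a loop, conditioning on $I_e=1$ or $I_e=0$ gives the forest
measure of $G/e$ or $G-e$, respectively. Neither measure involves $w_e$. Put
$\delta_e(A)\coloneqq\Prob(A\mid I_e=1)-\Prob(A\mid I_e=0)$. Then
$\Cov(A,I_e)=\Var(I_e)\delta_e(A)$, and
\begin{equation}\label{eq:total}
 \Cov(A,B)=\sum_{i=0}^1\Prob(I_e=i)\Cov(A,B\mid I_e=i)
 +\Var(I_e)\delta_e(A)\delta_e(B).
\end{equation}
If $e$ is neither a loop nor a bridge, then $\Prob(I_e=0)$, $\Prob(I_e=1)$ and
$\Var(I_e)$ all have order zero.

The next lemma shows that varying the weights of the edges most weakly
correlated with an event does not disturb the stronger correlations.

\begin{lemma}\label{lem:orders}
Let $B$ be an event and $S\subseteq E$. Suppose that $\Cov(B,I_e)\leq0$ for all
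$e\in S$ and all positive weights. Write $\Prob(B)=\sum_j\lambda^j\Psi_j$.
Fix positive weights $w$, and put $k_e\coloneqq\ord\Cov(B,I_e)$ at $w$. For an
integer $k\geq0$, let $M_k\coloneqq\{e\in S:k_e\geq k\}$, and let $\Sigma_k$
consist of the positive weight vectors that agree with $w$ outside $M_k$.
\begin{itemize}
\item[\rm(i)] For $j<k$, the function $\Psi_j$ is constant on $\Sigma_k$.
\item[\rm(ii)] If $g\in S$ and $j=k_g<k$, then $\partial_g\Psi_j$ is a nonzero
constant on $\Sigma_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (i) fails, and let $j<k$ be least such that $\Psi_j$ is not
constant on $\Sigma_k$. The hypothesis implies that $\partial_e\Psi_j\leq0$ on
$\Sigma_k$ for every $e\in M_k$. On $\Sigma_k$, the function
$N\coloneqq\tau\cdot(\Psi_j-\Psi_j(w))$ is the coefficient of $\lambda^j$ in
\[
 Z\,\Prob(B)-Z\sum_{i\leq j}\lambda^i\Psi_i(w).
\]
Hence, $N$ is a nonzero multi-affine polynomial in the displacements $t_e$ of
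the weights from $w$, where $e\in M_k$. It has no constant term, and it has no
linear terms because $k_e>j$ for $e\in M_k$.

Choose an inclusion-minimal set $P$ for which $\prod_{e\in P}t_e$ has a nonzero
coefficient $\gamma$ in $N$. Then $|P|\geq2$. Fix $e\in P$, and set $t_g=0$ for
all $g\notin P\setminus\{e\}$. At these points,
\[
 \partial_e\Psi_j=\frac{\gamma}{\tau}\prod_{g\in P\setminus\{e\}}t_g,
\]
which takes both signs near $w$. This contradiction proves (i).

For (ii), note that $\Sigma_k\subseteq\Sigma_j$ and $g\in M_j$. Let $e\in M_k$.
By (i), the coefficients $\Psi_i$ with $i<j$ are constant on $\Sigma_j$, so
$\partial_e\Psi_j\leq0$ on $\Sigma_j$. Again by (i), $\partial_e\Psi_j=0$ on
$\Sigma_k$. Thus, every point of $\Sigma_k$ maximizes $\partial_e\Psi_j$ on
$\Sigma_j$, and $\partial_g\partial_e\Psi_j=0$ there. As this holds for all
$e\in M_k$, the function $\partial_g\Psi_j$ is constant on $\Sigma_k$. Its
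value at $w$ is nonzero because $k_g=j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:na}}
We prove a stronger statement that is suited to induction.

\begin{proposition}\label{prop:na}
Let $S\subseteq E$, and let $A$ and $B$ be increasing events determined by $S$
and $E\setminus S$, respectively. For all positive weights:
\begin{itemize}
\item[\rm(a)] $\Cov(A,B)\leq0$;
\item[\rm(b)] if $A$ is not constant on the bases, then
$\ord\Cov(A,B)\leq\max_{e\in S}\ord\Cov(B,I_e)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|E|$. For a given graph, we first treat the \emph{special
case} $S=E\setminus\{f\}$, $B=\{f\in F\}$, and then the general case. The two
arguments are the same except at one point. In both,
\begin{equation}\label{eq:hyp}
 \Cov(B,I_e)\leq0\qquad\text{for all $e\in S$ and all positive weights.}
\end{equation}
In the special case, this follows from Theorem~\ref{thm:pair} and the
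independence of distinct blocks. In the general case, it follows from the
special case. By induction, both conditional covariances in \eqref{eq:total}
are nonpositive for every non-loop $e\in S$.

Fix $w$. We may assume that $S\neq\varnothing$. Put
$k\coloneqq\max_{e\in S}\ord\Cov(B,I_e)$. If $k=\infty$, then (b) is vacuous.
In that case, choose $e\in S$ with $\Cov(B,I_e)=0$; assertion (a) follows by
deleting $e$ if it is a loop, and from \eqref{eq:total} otherwise.

Assume that $k<\infty$. Loops and bridges are independent of all other edges.
Hence, no edge of $S$ is a loop or a bridge, and in the special case $f$ is not
a bridge.

\medskip
\noindent\emph{Case 1: $A$ is constant on the bases.}
Only (a) needs proof. If $A$ contains no base, then it contains no forest.
Thus, we may assume that $A$ contains every base and that $\Prob(A^c)>0$.
We have $r-|F|\geq1$ on $A^c$, while the mean of $r-|F|$ is $O(\lambda)$.
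Therefore,
\[
 \sum_{g\in E}\Cov(A,I_g)=\Cov(A^c,r-|F|)\geq(1-O(\lambda))\Prob(A^c).
\]
In the general case, the terms with $g\notin S$ are nonpositive, by the special
case. In the special case, the only such term is at most
$\Prob(A^c)\Prob(f\in F)$, and $\Prob^{(0)}(f\in F)<1$. In either case, some
$e\in S$ has $\delta_e(A)>0$. Assertion (a) follows from \eqref{eq:total} and
\eqref{eq:hyp}.

\medskip
\noindent\emph{Case 2: $A$ is not constant on the bases.}
Call a weight vector \emph{flat} if $\Cov(A,B)\geq-C\lambda^{k+1}$ there for
some constant $C$. If $w$ is not flat, then $\Cov(A,B)$ has order at most $k$
and a negative leading coefficient, which gives (a) and (b). Suppose, for a
contradiction, that $w$ is flat.

Let $M\coloneqq M_k$ and $\Sigma\coloneqq\Sigma_k$ be as in
Lemma~\ref{lem:orders}; note that $M\neq\varnothing$. A Taylor coefficient that
is nonzero at $w$ remains nonzero nearby. Hence, there is an open box
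$\mathcal U\subseteq\Sigma$ containing $w$ on which
\begin{equation}\label{eq:box}
 \ord\delta_e(B)\leq k\quad(e\in S),\qquad
 \ord\delta_e(B)=k\quad(e\in M).
\end{equation}
The second assertion also uses Lemma~\ref{lem:orders}(i).

Consider a flat point of $\mathcal U$. If $\Cov^{(0)}(A,I_e)>0$ for some
$e\in S$, then \eqref{eq:total}, \eqref{eq:hyp} and \eqref{eq:box} give
$\Cov(A,B)\leq-c\lambda^k$ for some $c>0$, contrary to flatness. Thus,
$\Cov^{(0)}(A,I_e)\leq0$ for $e\in S$. The same holds for $e\notin S$, since
weighted spanning trees are negatively associated \cite{FM,LP}. These
covariances sum to zero because all bases have the same size. Consequently,
\begin{equation}\label{eq:balanced}
 \Cov^{(0)}(A,I_e)=0\qquad(e\in E).
\end{equation}

For $e\in M$, it follows that $\delta_e(A)\delta_e(B)=O(\lambda^{k+1})$. The
two conditional covariances in \eqref{eq:total} are nonpositive and have
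coefficients of order zero, so flatness forces both to be $O(\lambda^{k+1})$.
Neither they nor $\delta_e(A)\delta_e(B)$ depends on $w_e$. By
\eqref{eq:total}, we have $\Cov(A,B)=O(\lambda^{k+1})$ at this point and at
every point obtained from it by changing $w_e$.

Changing the coordinates in $M$ one at a time, we conclude that every point of
$\mathcal U$ is flat. Hence, \eqref{eq:balanced} and
$\Cov(A,B)=O(\lambda^{k+1})$ hold throughout $\mathcal U$. Since Taylor
coefficients are rational in the weights, we obtain
\begin{equation}\label{eq:slice}
 \Prob^{(0)}(A)=\pi,\qquad\Cov(A,B)=O(\lambda^{k+1})
 \qquad\text{on all of }\Sigma,
\end{equation}
where $\pi$ is a constant. We have $0<\pi<1$, because $A$ is not constant on
the bases.

Choose a base $T$. Within $\Sigma$, let $w_e\to\infty$ for $e\in M\cap T$ and
$w_e\to0$ for $e\in M\setminus T$. After division by $w^{M\cap T}$, the function
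$Z$ is a polynomial in $\lambda$, the $1/w_e$ with $e\in M\cap T$, and the
remaining weights. Its limiting value at $\lambda=0$ is positive, since $T$
contributes to it. Thus, the Taylor coefficients of all probabilities converge,
as do their derivatives in the weights outside $M$. The limiting measure is
obtained by conditioning on $F\cap M=T\cap M$. It is the forest measure of the
proper minor $G'$ formed by contracting $M\cap T$ and deleting $M\setminus T$.

Regard $A$ and $B$ as increasing events on $G'$, determined by $S\setminus M$
and $E\setminus S$. By \eqref{eq:slice}, the event $A$ is not constant on the
bases of $G'$, so $S\setminus M\neq\varnothing$; moreover,
$\ord\Cov(A,B)\geq k+1$ in $G'$. By Lemma~\ref{lem:orders}(ii), every
$g\in S\setminus M$ satisfies $\ord\Cov(B,I_g)<k$ in $G'$. This contradicts (b)
for $G'$ and completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:na}]
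There are only finitely many pairs of events, so Proposition~\ref{prop:na}(a)
gives a common threshold $\beta_0$.

For unit weights, put $m\coloneqq|E|$ and
$z_A(\beta)\coloneqq\sum_{F\in A}\beta^{|F|}$, where the sum is over forests.
Let $z(\beta)$ be the sum over all forests. The covariance of $A$ and $B$ has
the sign of the integer polynomial $z_{A\cap B}z-z_Az_B$. If this polynomial is
nonzero, of degree $D$, then its leading coefficient is at most $-1$. Its
positive coefficients sum to at most $z_{A\cap B}(1)z(1)\leq4^m$. For
$\beta\geq4^m$, its value is therefore at most
$-\beta^D+4^m\beta^{D-1}\leq0$.
\end{proof}

\section{The connected-subgraph measure}\label{sec:connected}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Embed $G$ in the plane, and identify its edges with those of the dual graph
$G^*$. The graph $(V,F)$ is connected if and only if $E\setminus F$ is a forest
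of $G^*$. Moreover, $\beta^{|F|}w^F$ is proportional to
$\prod_{g\in E\setminus F}(\beta w_g)^{-1}$. Hence, $E\setminus F$ has the
forest measure of $G^*$ with activity $1/\beta$ and weights $1/w_g$.
Complementation turns increasing events into decreasing events, and replacing
two events by their complements preserves their covariance. The assertion now
follows from Theorem~\ref{thm:na}.
\end{proof}

Finally, we record what these theorems give for the uniform measures.

\begin{corollary}\label{cor:uniform}
Let $G=(V,E)$ be a graph, and let $k\geq4^{|E|}$ be an integer.
\begin{itemize}
\item[\rm(i)] If each edge of $G$ is replaced by $k$ parallel edges, then any
two distinct edges of the resulting graph have nonpositive covariance under the
uniform forest measure.
\item[\rm(ii)] If $G$ is connected and planar and each edge is replaced by a
path of length $k$, then any two distinct edges of the resulting graph have
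nonpositive covariance under the uniform connected-subgraph measure.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), a forest contains at most one edge from each replacement class. The set
of occupied classes has the forest measure of $G$ with unit weights and
activity $k$. Given this set, the representatives are independent and uniform.
Thus, edges in the same class never occur together, and the covariance of edges
in distinct classes is $k^{-2}$ times the corresponding covariance in $G$.
Theorem~\ref{thm:na} proves (i). Assertion (ii) follows by applying (i) to
$G^*$ and using the duality above.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCHS} R. Bauerschmidt, N. Crawford, T. Helmuth and A. Swan, Random spanning forests and hyperbolic symmetry, \emph{Comm. Math. Phys.} 381 (2021), 1223--1261.
\bibitem{BH} R. Bauerschmidt and T. Helmuth, Spin systems with hyperbolic symmetry: a survey, arXiv:2109.02566.
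\bibitem{BrH} P. Br\"and\'en and J. Huh, Lorentzian polynomials, \emph{Ann. of Math.} 192 (2020), 821--891.
\bibitem{BP} R. Burton and R. Pemantle, Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances, \emph{Ann. Probab.} 21 (1993), 1329--1371.
\bibitem{CF} Y. Cao and H. Fu, Negative edge correlation in complete bipartite graphs, arXiv:2610.36749.
\bibitem{CR} R. A. \c{C}i\c{c}eksiz and M. Ravichandran, Negative correlations for forests and the $q<1$ random cluster model, arXiv:2610.00549.
\bibitem{FM} T. Feder and M. Mihail, Balanced matroids, \emph{Proc. 24th ACM Symposium on Theory of Computing} (1992), 26--38.
\bibitem{GW} G. R. Grimmett and S. N. Winkler, Negative association in uniform forests and connected graphs, \emph{Random Structures Algorithms} 24 (2004), 444--460.
\bibitem{Gupta} A. Gupta, Edges of the uniform random forest of $K_n$ are pairwise negatively correlated for every $n$, arXiv:2609.26134.
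\bibitem{Huang} X. Huang, On negative correlation of arboreal gas on some graphs, arXiv:2311.00965.
\bibitem{Kahn} J. Kahn, A normal law for matchings, \emph{Combinatorica} 20 (2000), 339--391.
\bibitem{KN} J. Kahn and M. Neiman, Negative correlation and log-concavity, arXiv:0712.3507.
\bibitem{KW} A. Kassel and D. B. Wilson, The looping rate and sandpile density of planar graphs, arXiv:1402.4169.
\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.
\bibitem{Pemantle} R. Pemantle, Towards a theory of negative dependence, \emph{J. Math. Phys.} 41 (2000), 1371--1390.
\bibitem{RSW} H. Richman, F. Shokrieh and C. Wu, Counting two-forests and random cut size via potential theory, arXiv:2308.03859.
\bibitem{SW} C. Semple and D. Welsh, Negative correlation in graphs and matroids, \emph{Combin. Probab. Comput.} 17 (2008), 423--435.
\bibitem{Stark} D. Stark, The edge correlation of random forests, \emph{Ann. Comb.} 15 (2011), 529--539.
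\bibitem{TZ1} P. Tang and Z. Zhang, Pairwise negative correlation for uniform spanning subgraphs of the complete graph, arXiv:2603.10738.
\bibitem{TZ2} P. Tang and Z. Zhang, Negative correlation for the random-cluster model below one on high-degree regular graphs, arXiv:2609.11578.
\bibitem{TZ3} P. Tang and Z. Zhang, Pairwise correlation bounds for the random-cluster model with cluster weight at most one, arXiv:2611.11993.
\bibitem{Wagner} D. G. Wagner, Negatively correlated random variables and Mason's conjecture for independent sets in matroids, \emph{Ann. Comb.} 12 (2008), 211--239.
\end{thebibliography}

\end{document}
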